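\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amscd}

\newtheorem{introtheorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\Res}{\mathcal R}
\newcommand{\Fam}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHS}{\mathcal{SH}^{S^1}\!}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\ul}{\underline}
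\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}

\title{Sharp convergence theorems for monadic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bousfield--Kan fiber lemma for monadic resolutions in any $\infty$-topos, under a connectivity hypothesis alone. This frees the principal fibration lemma of Bachmann, Engelmann and Mattis from its solidity and idempotence axioms, and their equivariant theorem from its connectivity assumption. We determine exactly over which perfect fields their motivic convergence theorem holds. Over these fields, we show that the only obstruction to convergence at a nilpotent motivic space is its birational localization. For example, the unstable Adams--Novikov resolution converges for all nilpotent $1$-effective motivic spaces if and only if $\cd_2(k)<\infty$, and the mod $2$ Adams resolution does so if and only if $\vcd_2(k)<\infty$.
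\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homology theory defines a monad $T$ on pointed spaces, and so a cosimplicial resolution $X\to T^{\bullet+1}X$. Its totalization is the target of the unstable Adams spectral sequence, and one would like to recognize it. Let $\Lambda$ be a nonzero ring of the form $S^{-1}\Z$ or $\Z/n$, and let $L_\Lambda$ denote unstable $S$-localization or $n$-completion accordingly. For nilpotent $X$ and homology with coefficients in $\Lambda$, Bousfield and Kan \cite{BK} identified the totalization with $L_\Lambda X$.

Bachmann, Engelmann and Mattis \cite{BEM} carried this theory over to sheaves, genuine $G$-spaces and motivic spaces. For a ring spectrum $A$ in one of these settings, write
\[ X^\wedge_A=\Tot\,\bigl(\Omega^\infty(A\otimes\Sigma^\infty-)\bigr)^{\bullet+1}X. \]
Over a perfect field $k$, say that $A\in\mathrm{CAlg}(\SH(k)^\veff)$ has \emph{Milnor--Witt type} if the algebra $\ul\pi_0(A)_*$ is $\Lambda\otimes\ul K^{MW}_*$, and \emph{Milnor type} if it is $\Lambda\otimes\ul K^M_*$.

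\begin{theorem*}[{\cite[Theorem 3]{BEM}}]
Suppose that $A$ has Milnor--Witt type, or that it has Milnor type and $\cd_2(k)<\infty$. Then $\tau_{\ge1}X^\wedge_A\simeq L_\Lambda X$ for every resolvable motivic space $X$.
\end{theorem*}

The spaces shown there to be resolvable are the nilpotent $2$-effective ones, and the nilpotent $1$-effective ones on which the exponential characteristic is inverted. In this article we ask which of these restrictions belong to the problem and which to the method.

\subsection{Results}

\subsubsection{The fiber lemma}
The basic tool of \cite{BEM} is a principal fibration lemma (Theorem 5.7 there). It requires a simply connected base, a choice of ``solid'' objects, and axioms which in the examples force $\pi_0A$ to be idempotent and the spaces to be suitably connective or effective. We use instead a single condition (Conn), stated in \S\ref{sec:setup}. In each of the three settings of \cite{BEM} it holds for \emph{every} connective commutative ring spectrum. Let $\hat T$ denote the pro-truncated tower of partial totalizations, and $L_+$ the unreduced homology functor.

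\begin{introtheorem}[Fiber lemma, Theorem \ref{thm:fiber}]\label{A}
Assume \textup{(Conn)}. Then $\hat T$ preserves every fiber sequence $F\to E\to B$ of pointed connected objects in which $\Omega B$ acts nilpotently on each $\pi_i(L_+F)$. The last condition is automatic if $B$ is simply connected.
\end{introtheorem}

\subsubsection{Equivariant spaces}
Let $G$ be a finite group and $\Fam$ a family of subgroups. Write $i^*$ for the restriction of $G$-spaces to presheaves on the orbits with isotropy in $\Fam$, and $i_*$ for its right adjoint. Let $\Lambda_\infty$ be the classical Bousfield--Kan completion, applied sectionwise.

\begin{introtheorem}[Equivariant homotopy theory, \S\ref{sec:equivariant}]\label{B}
Let $A$ be a connective commutative ring $G$-spectrum such that $\ul\pi_0A$ is a $\Lambda$-algebra. Suppose that $\pi_0\Phi^HA$ is $\Lambda$ for $H\in\Fam$ and zero otherwise. If $X$ is a pointed $G$-space with $X^H$ connected for all $H\in\Fam$, then
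\[ X^\wedge_A\simeq i_*\Lambda_\infty i^*X. \]
If these $X^H$ are also nilpotent, then $X^\wedge_A$ is the homological localization $\hat L_AX$.
\end{introtheorem}

This covers all four cases of \cite[Theorem 2]{BEM}, without the assumption that $X$ is $(1,G)$-connective. It also covers $\ul\pi_0A=\ul\F_p$ for arbitrary $G$, with $\Fam$ the family of $p$-subgroups. The case of the sphere spectrum goes back to Carlsson \cite{Car}.

\subsubsection{Motivic spaces}
Let $X^\wedge_\Lambda$ be the completion of the underlying Nisnevich sheaf of $X$ at the constant ring $\Lambda$. For nilpotent $X$ its connected cover is $L_\Lambda X$ \cite[Lemma 6.6, Theorem 6.8]{BEM}. We construct a natural map $\phi\colon X^\wedge_\Lambda\to X^\wedge_A$. Write $X^\bir$ for the localization of $X$ at dense open immersions.

\begin{introtheorem}[Motivic homotopy theory, \S\ref{sec:convergence}]\label{C}
Let $k$ be a perfect field and let $A$ have Milnor--Witt or Milnor type. The following are equivalent.
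\begin{enumerate}
\item For every nilpotent motivic space $X$, the following square is cartesian:
\[\begin{CD} X^\wedge_\Lambda @>\phi>> X^\wedge_A\\ @VVV @VVV\\ (X^\bir)^\wedge_\Lambda @>\phi>> (X^\bir)^\wedge_A. \end{CD}\]
\item $\tau_{\ge1}X^\wedge_A\simeq L_\Lambda X$ under $X$, for every nilpotent $X$ such that $X^\bir$ is a constant sheaf.
\item The same holds for every $X=\Omega^\infty E$ with $E\in\Sigma^{4,2}\SH(k)^\veff$.
\item Either $A$ has Milnor--Witt type, or both of the following hold:
\begin{enumerate}
\item if $\Lambda[1/2]\ne0$, then $k$ is not formally real;
\item if $\Lambda/2\ne0$, then $\vcd_2(k)<\infty$.
\end{enumerate}
\end{enumerate}
If these hold and $\Lambda=S^{-1}\Z$, then $X^\wedge_A\simeq L_\Lambda X\simeq\hat L_AX$ for $X$ as in \textup{(2)}.
\end{introtheorem}

If $X$ is $1$-effective or resolvable, then $X^\bir$ is contractible. If $X$ is built from motivic spheres by colimits, then $X^\bir$ is constant. So (2) applies to all nilpotent spaces of these kinds, in every characteristic. For the usual examples, condition (4) reads as follows.
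\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l}
$A$ & $L_\Lambda X$ & necessary and sufficient condition\\ \hline
$\mathrm{MGL}$, $H\Z$ & $X$ & $\cd_2(k)<\infty$\\
$H\F_2$ & $L_2X$ & $\vcd_2(k)<\infty$ (e.g.\ $k=\mathbb R$ or $\mathbb Q$)\\
$H\F_p$, $p$ odd & $L_pX$ & $k$ is not formally real
\end{tabular}
\end{center}

When (4) fails, the completion is still computable. Over every perfect field, $(\Omega^\infty E)^\wedge_A$ is $\Omega^\infty$ of the stable completion for $E\in\Sigma\SH(k)^\veff$ (Proposition \ref{prop:stable}), and Theorem \ref{A} then handles any resolvable space layer by layer. Theorem \ref{A} also gives convergence of the Adams--Novikov resolution for all $\mathbb P^m$ and $\mathrm{BGL}_m$ when $\cd_2(k)<\infty$ (Corollary \ref{cor:torus}).

Two further strengthenings one might hope for are false. First, the birational term cannot be omitted: over $\mathbb C$ there is a simply connected $X$ with $L_\Lambda X\not\simeq *$ and $X^\wedge_A\simeq*$ for all $A$ (Proposition \ref{prop:acyclic}). Second, \cite[Remark 1.2]{BEM} leaves open whether $\hat L_AX\simeq L_\Lambda X$ when $\Lambda=\Z/n$. This fails already for $\mathbb P^\infty$, whose mod $p$ localization can be disconnected (Proposition \ref{prop:disconnected}). We do not determine $\hat L_AX$ in that case.

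\subsection{Ingredients of the proof}
The idea of computing a completion from an auxiliary resolution, and of deriving fiber lemmas from Eilenberg--Moore convergence, is due to Bousfield \cite{Bou}. The convergence argument for nilpotent actions is Dwyer's \cite{Dwy}; a motivic Eilenberg--Moore spectral sequence also appears in \cite{BH26}. To apply these ideas in an $\infty$-topos, we show that $T$ preserves a suitable class of resolutions, using the Goodwillie tower of $\Sigma^\infty\Omega^\infty$. As in \cite{BEM}, all limits are formed in pro-truncated objects.

Theorem \ref{C} then becomes a question about $S^1$-spectra. In characteristic zero, Levine \cite{Lev10} showed that their positive slices are filtered by motives, and Bachmann \cite{Bac} proved that $\Gm$-stabilization is conservative on connective $1$-effective objects. We prove the needed form of Levine's theorem in every characteristic, by extending transfers across a Hilbert scheme (Lemma \ref{lem:transfer}). To control $\eta$-completion we use the motivic Freudenthal theorem \cite{ABH}.

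\subsection{Organization}
Section \ref{sec:setup} fixes the framework, and \S\ref{sec:BK} proves Theorem \ref{A} and constructs $\phi$. Section \ref{sec:applications} contains the proofs of Theorems \ref{B} and \ref{C} and the counterexamples.

\subsection{Notation and conventions}
An object of an additive category is \emph{$\Lambda$-linear} if $S$ acts invertibly on it, respectively if $n$ acts by zero. Ordinary rings stand for their Eilenberg--Mac Lane spectra, while $H\Z$ and $H\F_p$ denote motivic cohomology. We put $D_j(E)=(E^{\otimes j})_{h\Sigma_j}$ and $\vcd_2(k)=\cd_2(k(\sqrt{-1}))$. Recall that $\cd_2(k)<\infty$ if and only if $\vcd_2(k)<\infty$ and $k$ is not formally real, and that $\cd_2(k)\le1$ in characteristic $2$.

\section{Setup}\label{sec:setup}

Let $\X$ be an $\infty$-topos and $\D$ a stable presentably symmetric monoidal $\infty$-category with an accessible $t$-structure. Let $L_+\colon\X\to\D$ be a symmetric monoidal left adjoint. It factors as $l\circ\Sigma^\infty_+$ for an adjunction $l\colon\Sp(\X)\rightleftarrows\D:r$ with $l$ symmetric monoidal. Put
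\[ L=l\Sigma^\infty,\qquad R=\Omega^\infty r,\qquad T=RL,\qquad U=rl. \]
We always assume the following.
\begin{itemize}
\item[(Conn)] $\D_{\ge0}$ contains the image of $L_+$ and is closed under tensor products, and $r$ preserves connective objects.
\end{itemize}
Then $l$ is right $t$-exact and $r$ is $t$-exact. Hence $L$, $R$, $T$ and $U$ preserve the connectivity of objects and of maps. The condition holds for modules over a connective commutative algebra in $\Sp(\X)$, in genuine $G$-spectra, or in $\SH(k)$ with its homotopy $t$-structure.

Let $\tau\colon\X_*\to\mathrm{Pro}(\X_{*,<\infty})$ send $X$ to its Postnikov tower. This functor preserves finite limits \cite[\S2.2]{BEM}. Define
\[ \hat TX=\lim_\Delta\tau T^{\bullet+1}X, \]
which is the object $\tau_{<\infty}T^\bullet X$ of \cite{BEM}. For any adjunction, the monadic resolution is split on the image of the right adjoint, and becomes split after applying the left adjoint \cite[Proposition A.4]{BEM}. In particular $\hat T(RM)\simeq\tau RM$.

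An \emph{approximating tower} for an object $Y$ is a tower $(Y_j)$ under $Y$ such that the connectivity of $Y\to Y_j$ tends to infinity. For diagrams we require this uniformly in the diagram. An approximating tower in $\X_*$ gives $\tau Y\simeq\lim_j\tau Y_j$. Since $T$ preserves approximating towers, it also gives $\hat TY\simeq\lim_j\hat TY_j$.

\begin{lemma}\label{lem:goodwillie}
On $\Sp(\X)_{\ge1}$ there is a tower of functors $\Sigma^\infty\Omega^\infty\to\cdots\to P_1\to P_0=0$ such that $P_j\to P_{j-1}$ has fiber $D_j$ and $\Sigma^\infty\Omega^\infty\to P_j$ is $(j+1)$-connective.
\end{lemma}
\begin{proof}
For spaces this is the Goodwillie tower \cite{AK}, and for presheaves we apply it sectionwise. In general, present $\X$ as a left exact localization of a presheaf topos. Given $E$, form the tower of its sectionwise connected cover and sheafify. Sheafification is $t$-exact and commutes with $\Sigma^\infty$, $\Omega^\infty$ and $D_j$.
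\end{proof}

\section{Bousfield--Kan completion}\label{sec:BK}

\subsection{Resolutions}
In this section, cosimplicial objects are coaugmented. Splittings come in two kinds, exchanged by reversing the orderings in $\Delta$. We fix one kind. By symmetry the results hold for either choice, and each application involves only one.

\begin{definition}
Let $\Res$ be the smallest class of cosimplicial objects in $\D_{\ge0}$ which
\begin{enumerate}
\item[(i)] contains the split ones,
\item[(ii)] is closed under extensions, and
\item[(iii)] contains every object having an approximating tower with terms in $\Res$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:closure}
The class $\Res$ is stable under $lr$, under levelwise tensor products, and under each $D_j$. If $M\in\Res$, then $\tau RM$ is a limit diagram.
\end{lemma}
\begin{proof}
For each assertion we check that the objects satisfying it form a class with properties (i)--(iii). For $lr$ this holds because $lr$ is exact and preserves connectivity. For tensor products, note that a product of split objects is split, and argue in one variable at a time.

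Next consider the $M$ with $D_jM\in\Res$ for all $j$. Any functor preserves split objects, and $D_j$ preserves the connectivity of maps between connective objects. This gives (i) and (iii). If $M$ is an extension of $M''$ by $M'$, then $D_jM$ has a finite filtration with layers $D_aM'\otimes D_bM''$, $a+b=j$. This gives (ii).

Finally consider the $M$ such that $\tau R\Sigma^jM$ is a limit diagram for all $j\ge0$. Property (i) is clear, and (iii) holds because limits commute. For (ii), write $M$ as the fiber of $M''\to\Sigma M'$ and use that $\tau R$ preserves fibers.
\end{proof}

\begin{lemma}\label{lem:loops}
If $E$ is a cosimplicial object of $\Sp(\X)_{\ge1}$ with $lE\in\Res$, then $L\Omega^\infty E\in\Res$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:goodwillie}, $L\Omega^\infty E$ has an approximating tower whose terms are finite extensions of the objects $D_j(lE)$. These lie in $\Res$ by Lemma \ref{lem:closure}.
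\end{proof}

\begin{theorem}\label{thm:resolution}
Let $Y$ be a cosimplicial diagram of pointed connected objects with $LY\in\Res$. Then $\hat TY$ is a limit diagram.
\end{theorem}
\begin{proof}
Suppose that $M=LT^mY$ lies in $\Res$. It is levelwise $1$-connective and $lrM\in\Res$, so $LT^{m+1}Y=L\Omega^\infty rM$ lies in $\Res$ by Lemma \ref{lem:loops}. By induction $LT^mY\in\Res$ for all $m$. Thus every $\tau T^{m+1}Y=\tau R(LT^mY)$ is a limit diagram. Now take the limit over $[m]\in\Delta$.
\end{proof}

\begin{corollary}\label{cor:linear}
The functor $\hat T$ preserves finite products of connected objects. For $E\in\Sp(\X)_{\ge1}$ we have $\hat T\Omega^\infty E\simeq\lim_\Delta\tau\Omega^\infty U^{\bullet+1}E$.
\end{corollary}
\begin{proof}
Take $Y=T^{\bullet+1}X\times T^{\bullet+1}X'$, respectively $Y=\Omega^\infty U^{\bullet+1}E$. In the first case $LY$ is split, since $L_+$ is symmetric monoidal. In the second, $lU^{\bullet+1}E$ is split, so $LY\in\Res$ by Lemma \ref{lem:loops}. In both cases $Y^s$ lies in the image of $R$ for $s\ge0$, so $\hat TY^s\simeq\tau Y^s$. Apply Theorem \ref{thm:resolution}.
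\end{proof}

The first statement is also \cite[Proposition 5.1]{BEM}.

\subsection{Fiber sequences}
For a pointed connected object $B$, the algebra $\Gamma=L_+\Omega B$ is connective and augmented. Call a $\pi_0\Gamma$-module in $\D^\heartsuit$ \emph{nilpotent} if it has a finite filtration on whose quotients $\pi_0\Gamma$ acts through the augmentation. If $B$ is simply connected, then $\pi_0\Gamma=\pi_0\one$ and all modules are nilpotent.

\begin{theorem}[Fiber lemma]\label{thm:fiber}
Let $F\to E\to B$ be a fiber sequence of pointed connected objects such that each $\pi_i(L_+F)$ is nilpotent. Then $\hat TF\to\hat TE\to\hat TB$ is a fiber sequence.
\end{theorem}
\begin{proof}
Let $C$ be the cobar construction of $E\to B\leftarrow *$, with $C^s=E\times B^s$, coaugmented by $F$. We claim that $LC\in\Res$.

Identify $\X_{/B}$ with the category of $\Omega B$-objects. The forgetful functor $\X_{/B}\to\X$ and its right adjoint $-\times B$ become the orbit functor and the trivial action functor. The monadic resolution of $F$ for this adjunction has underlying diagram $C$. Since $L_+$ is symmetric monoidal and preserves colimits, it carries this adjunction to the one between $\one\otimes_\Gamma-$ and restriction along the augmentation. So $L_+C\simeq K(L_+F)$, where $K(N)$ denotes the monadic resolution of a $\Gamma$-module $N$ for the latter adjunction.

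The functor $K$ is exact and preserves connectivity, and $K(N)$ is split if $N$ is restricted along the augmentation. By hypothesis, each $\tau_{\le m}L_+F$ is a finite extension of connective modules of this kind. Hence the objects $K(\tau_{\le m}L_+F)$ lie in $\Res$, and they form an approximating tower for $L_+C$. Finally, $LC$ is an extension of the constant object $\Sigma\one$ by $L_+C$. This proves the claim.

By Theorem \ref{thm:resolution}, $\hat TC$ is a limit diagram. Since $\hat T$ preserves finite products of connected objects, $\hat TC$ is the cobar construction of $\hat TE\to\hat TB\leftarrow*$, coaugmented by $\hat TF$. The limit of this cobar construction is the fiber.
\end{proof}

\subsection{Change of coefficients}
From now on, assume that Postnikov towers in $\X$ converge. Passing from a pro-object to its limit preserves all limits, and takes $\hat TX$ to $X^\wedge=\Tot T^{\bullet+1}X$. So the preceding results hold for $X^\wedge$.

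For $E\in\Sp(\X)$ put $E^\wedge=\Tot U^{\bullet+1}E$, and call $E$ \emph{complete} if $E\simeq E^\wedge$. The complete objects form a stable subcategory containing the image of $r$. An object with an approximating tower of complete objects is complete. By Corollary \ref{cor:linear},
\begin{equation}\label{eq:linear}
(\Omega^\infty E)^\wedge\simeq\Omega^\infty(E^\wedge)\qquad\text{for }E\in\Sp(\X)_{\ge1}.
\end{equation}
Let $T_\Lambda=\Omega^\infty(\Lambda\otimes\Sigma^\infty-)$ and $X^\wedge_\Lambda=\Tot T_\Lambda^{\bullet+1}X$.

\begin{proposition}\label{prop:phi}
Suppose that $\pi_0\one\in\D^\heartsuit$ is $\Lambda$-linear. For connected $X$ there is a natural map $\phi_X\colon X^\wedge_\Lambda\to X^\wedge$ under $X$, with the following properties.
\begin{enumerate}
\item If all connective $\Lambda$-linear objects of $\Sp(\X)$ are complete, then $\phi_X$ is an equivalence.
\item For $X=\Omega^\infty B$ with $B\in\Sp(\X)_{\ge1}$, the map $\phi_X$ is naturally equivalent to $\Omega^\infty\Tot$ applied to
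\[ \Lambda^{\otimes\bullet+1}\otimes B\to(\Lambda^{\otimes\bullet+1}\otimes B)^\wedge. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be a cosimplicial object of $\Sp(\X)_{\ge0}$ such that $\Lambda\otimes E$ is split. Then $lE\in\Res$. Indeed, $lE$ has the approximating tower $\tau_{\le m}\one\otimes lE$. Each $\pi_i\one$ is a $\Lambda$-module, so the layer $\pi_i\one\otimes lE\simeq\pi_i\one\otimes_\Lambda l(\Lambda\otimes E)$ is split.

This applies to $E=\Sigma^\infty Y$ with $Y=T_\Lambda^{\bullet+1}X$. So $X^\wedge\simeq\Tot(Y^\bullet)^\wedge$ by Theorem \ref{thm:resolution}, and we define $\phi_X$ as the totalization of $Y^\bullet\to(Y^\bullet)^\wedge$. Each $Y^s$ is $\Omega^\infty$ of a $1$-connective $\Lambda$-linear object, so (1) follows from \eqref{eq:linear}.

For (2), take $E=\Lambda^{\otimes\bullet+1}\otimes B$. By Lemma \ref{lem:loops} and Theorem \ref{thm:resolution}, both completions send $\Omega^\infty E$ to a limit diagram. So $\phi_X$ is the totalization of the maps $\phi_{\Omega^\infty E^s}$. Since $\Omega^\infty E^s$ agrees with its $\Lambda$-completion, these are the coaugmentations $\Omega^\infty E^s\to(\Omega^\infty E^s)^\wedge$. Conclude by \eqref{eq:linear}.
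\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Equivariant spaces}\label{sec:equivariant}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\X$ be the topos of presheaves on the orbits with isotropy in $\Fam$, and let $\D$ be the category of $A$-modules. We have $\Phi^H(A\otimes\Sigma^\infty_+X)=\Phi^HA\otimes\Sigma^\infty_+X^H$, which vanishes for $H\notin\Fam$. Hence $A\otimes\Sigma^\infty_+-$ factors through $i^*$. The resulting functor $L_+\colon\X\to\D$ satisfies (Conn), with $(rN)(G/H)=N^H$, and $X^\wedge_A=i_*(i^*X)^\wedge$. The completion $(-)^\wedge_\Lambda$ is computed sectionwise. By Proposition \ref{prop:phi}(1) and Postnikov towers, it suffices to show that every presheaf $C$ of ordinary $\Lambda$-modules is complete.

We use descending induction on a subfamily $\Fam'\subset\Fam$ on which $C$ vanishes. If $\Fam'=\Fam$, there is nothing to prove. Otherwise let $H$ be minimal in $\Fam\setminus\Fam'$. If all proper subgroups of $K\in\Fam$ lie in $\Fam'$, then $lC$ is trivial when restricted to these subgroups, so
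\[ (UC)(G/K)=\Phi^K(lC)=\Phi^KA\otimes C(G/K). \]
Thus $\pi_0UC$ vanishes on $\Fam'$, and $C\to\pi_0UC$ is an isomorphism at $G/H$. The kernel and cokernel of this map vanish on a larger subfamily, so they are complete. Its target $r(\pi_0lC)$ is complete too. Hence $C$ is complete.

If the $X^H$ are nilpotent for $H\in\Fam$, then $X^H\to\Lambda_\infty X^H$ is a $\Lambda$-homology equivalence \cite{BK}, and so a $\Phi^HA$-homology equivalence. Therefore $X\to X^\wedge_A$ is an $A$-equivalence. Its target is $A$-local.
\end{proof}

\subsection{Motivic spaces}
Let $k$ be perfect of exponential characteristic $e$. Take for $\X$ the Nisnevich topos of smooth $k$-schemes, and for $\D$ the category of $A$-modules in $\SH(k)$. Write $\sigma^\infty\colon\SHS(k)\rightleftarrows\SH(k):\omega^\infty$ for the stabilization adjunction. On $\SHS(k)$ we then have $U=\omega^\infty(A\otimes\sigma^\infty-)$.

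\subsubsection{Recollections}
Let $\SHS(k)(d)$ and $\SH(k)(d)$ be the categories of $d$-effective spectra. They are generated by the $\Gm^{\wedge d}\wedge W_+$ with $W$ smooth and affine, and we give them the $t$-structures generated by the same objects. Write $f_d$ and $s_d$ for effective covers and slices. We use the following results.
\begin{enumerate}
\item[(R1)] The functors $\Omega_{\Gm}$, $\omega^\infty$ and $\SHS(k)\subset\Sp(\X)$ are $t$-exact for the homotopy $t$-structures and preserve colimits. Sections of a strictly $\A^1$-invariant sheaf inject under restriction to a dense open subscheme \cite{Mor}.
\item[(R2)] The functor $\omega^\infty$ preserves $d$-effective objects. The functors $\Omega_{\Gm}^d$ on $\SHS(k)(d)$ and $\omega^\infty\Omega_{\Gm}^d$ on $\SH(k)(d)$ are $t$-exact and conservative \cite{Lev08}, \cite[\S6]{BY}. In particular the two notions of connectivity agree on $d$-effective objects, and $f_d$ and $s_d$ preserve connectivity.
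\item[(R3)] The exact functor $\omega^\infty\colon\SH(k)(d)^\heartsuit\to\SHS(k)(d)^\heartsuit$ is fully faithful for $d\ge1$ \cite[Theorem 6.9]{BY}, and an equivalence for $d\ge3$ \cite[\S4.2]{Bac}.
\item[(R4)] For $Y$ smooth, $\Omega^\infty\Sigma^\infty_+Y$ is the group completion of the motivic localization of the presheaf $h^{\mathrm{fr}}(Y)$ of $E_\infty$-monoids. Its sections over $Q$ are the spans $Q\leftarrow Z\to Y$ with $Z\to Q$ finite syntomic and tangentially framed, and addition is disjoint union \cite[Corollary 3.5.17]{EHKSY}.
\item[(R5)] Let $X$ be weakly $S^{p,q}$-cellular with $p-q\ge2$ and $q\ge2$. After inverting $e$, the fiber of $X\to\Omega^{2,1}\Sigma^{2,1}X$ is weakly $S^{a,2q}$-cellular, and so $(a-2q)$-connective, for $a=\min(2p-1,p+2q-1)$ \cite[Theorem 1, Remark 2]{ABH}.
\item[(R6)] Let $E$ be very effective. If $\cd_2(k)<\infty$, then $E$ is $\eta$-complete \cite[Lemma 6.43]{BEM}. If $e\neq2$ and $\vcd_2(k)<\infty$, then $E^\wedge_2$ is $\eta$-complete \cite[Theorem 5.1]{BH20}.
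\item[(R7)] Let $e=2$ and $E\in\Sigma^{j,j}\SH(k)^\veff$ with $E[1/2]=0$. Then $\ul\pi_i(E)_0(K)=0$ once $j$ exceeds a bound depending only on $i$ and $\operatorname{trdeg}(K/k)$ \cite[Corollary D.2]{BEM}.
\end{enumerate}

\subsubsection{Transfers on slices}

\begin{lemma}\label{lem:transfer}
Let $d\ge1$, and let $M$ be a strictly $\A^1$-invariant sheaf with $M_{-d-1}=0$. Let $W$ be smooth and affine, and put $F=\Sigma^\infty_{S^1}(\Gm^{\wedge d}\wedge W_+)$. Then every map $\alpha\colon F\to M$ factors through $F\to\omega^\infty\sigma^\infty F$.
\end{lemma}
\begin{proof}
View $\alpha$ as an element of $M_{-d}(W)$. Put $V=\A^1\setminus\{0,1\}$ and $Y=V^d\times W$. A \emph{family} over a smooth scheme $Q$ is a finite syntomic $Q$-scheme $Z$ with a map $(v,w)\colon Z\to Y$. We first attach to each family an element $c(Z)\in M(Q)$, additively and compatibly with base change.

\emph{Step 1: good families.} Let $\bar Z\subset\A^d_Q$ be closed and contained in $V^d\times Q$. Since $\A^1/\{0,1\}\simeq S^1$, pullback along
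\[ Q_+\wedge(\A^1/\{0,1\})^{\wedge d}\to\A^d_Q/(\A^d_Q\setminus\bar Z) \]
defines a map $\epsilon\colon H^d_{\bar Z}(\A^d_Q,M)\to M(Q)$. Call a family \emph{good} if $Z$ is \'etale over $Q$ and $v$ embeds it into $\A^d_Q$. Its normal bundle is then canonically trivial, so purity gives $H^d_Z(\A^d_Q,M)\cong M_{-d}(Z)$. Set $c(Z)=\epsilon(w^*\alpha)$. This commutes with base change, and it is additive when the disjoint union is good.

\emph{Step 2: generically good families.} Suppose that $Z$ is good over a dense open $Q^\circ\subset Q$, and let $\bar Z$ be its image in $\A^d_Q$. The part of $\bar Z$ over $Q\setminus Q^\circ$ has codimension at least $d+1$. Cohomology of $M$ with supports in such a subset vanishes in all degrees: stratify it by smooth subschemes with trivial normal bundle, and use purity and $M_{-d-1}=0$. So the class of Step 1 extends to $H^d_{\bar Z}(\A^d_Q,M)$. Applying $\epsilon$ extends $c$ from $M(Q^\circ)$ to $M(Q)$, uniquely by (R1). By uniqueness, $c$ commutes with every base change and every disjoint union whose result is generically good.

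\emph{Step 3: all families.} Let $H_m$ be the Hilbert scheme of finite local complete intersections in $Y\times\A^m$. It is smooth \cite[\S5.1]{EHKSY}. Its universal family is generically good. Indeed, a general perturbation of the local equations of a subscheme has simple zeros, and since $d\ge1$ these points can be moved to have distinct images in $V^d$.

A family over an affine $Q$ embeds into $Y\times\A^m\times Q$ for some $m$. We define $c(Z)$ by pullback along the resulting map $Q\to H_m$. Two embeddings together give a map from $Q$ to the open subscheme of $H_{m+m'}$ on which both projections are embeddings. The family on this subscheme is generically good, and is pulled back both from $H_m$ and from $H_{m'}$. So by Step 2, $c(Z)$ does not depend on the embedding. It therefore glues to all $Q$ and commutes with all base changes. Additivity may be checked over $H_m\times H_{m'}$, where the union of the two universal families is generically good.

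\emph{Step 4: conclusion.} Forgetting framings, $c$ defines an additive map $h^{\mathrm{fr}}(Y)\to M$. By (R4) we obtain a map $\omega^\infty\Sigma^\infty_+Y\to M$ whose restriction to $Y$ is $c$ of the family $Y\leftarrow Y\to Y$. Up to sign, this restriction is $\alpha\circ(\kappa^{\wedge d}\wedge W_+)$, where $\kappa\colon\Sigma^\infty_{S^1}V_+\to\Sigma^\infty_{S^1}\Gm$ is the desuspension of
\[ V_+\wedge\A^1/\{0,1\}\to\A^1/\Gm,\qquad(v,t)\mapsto t-v. \]
Thus $\kappa$ is the difference of the maps induced by $v\mapsto1-v$ and $v\mapsto-v$. By Mayer--Vietoris for $\A^1=(\A^1\setminus0)\cup(\A^1\setminus1)$, these two maps and the augmentation identify $\Sigma^\infty_{S^1}V_+$ with $\Sigma^\infty_{S^1}\Gm\oplus\Sigma^\infty_{S^1}\Gm\oplus\one$. Hence $\kappa$ has a section. So $\pm\alpha$ factors as $F\to\Sigma^\infty_{S^1}Y_+\to\omega^\infty\Sigma^\infty_+Y\to M$, and naturality of the unit finishes the proof.
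\end{proof}

\begin{proposition}\label{prop:hearts}
Let $d\ge1$ and $J\in\SHS(k)(d)^\heartsuit$ with $\Omega_{\Gm}^{d+1}J=0$. Then $J\simeq\omega^\infty N$ for some $N\in\SH(k)(d)^\heartsuit$.
\end{proposition}
\begin{proof}
Let $M$ be the sheaf $\ul\pi_0J$. The map $J\to M$ becomes an equivalence under $\Omega_{\Gm}^d$. So $M_{-d-1}=0$, and $J$ and $M$ receive the same maps from $d$-effective spectra.

Choose a map $F\to J$ from a sum of generators which induces an epimorphism in the $d$-effective heart. By Lemma \ref{lem:transfer} it factors through $\omega^\infty\sigma^\infty F$. Maps from $(d+1)$-effective spectra to $J$ vanish, so by (R2) it factors further through $\omega^\infty s_d\sigma^\infty F$. It therefore factors through $\omega^\infty N_0$, where $N_0\in\SH(k)(d)^\heartsuit$ is the zeroth truncation of $s_d\sigma^\infty F$.

The map $\omega^\infty N_0\to J$ is an epimorphism, and its kernel is again annihilated by $\Omega_{\Gm}^{d+1}$. Repeating the construction presents $J$ as the cokernel of a map $\omega^\infty N_1\to\omega^\infty N_0$. Conclude by (R3).
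\end{proof}

\subsubsection{Stable completions}
Let $A$ have Milnor--Witt or Milnor type. For $E\in\SH(k)$, let $E^\wedge_A$ denote $S^{-1}E$ or $E^\wedge_n$ according to $\Lambda$, followed by $\eta$-completion if $A$ has Milnor type.

\begin{lemma}\label{lem:eta}
If $A$ has Milnor type and $E$ is very effective, then $\lim_j\bigl(\omega^\infty(\Gm^{\wedge j}\wedge E)\bigr)^\wedge=0$, where the limit is taken along $\eta$.
\end{lemma}
\begin{proof}
Put $E_j=\Gm^{\wedge j}\wedge E$. It suffices to show that $\lim_jU^{s+1}\omega^\infty E_j=0$ for each $s\ge0$. If $e>1$, then $\eta$ is killed by a power of $2$, so the claim is clear whenever $2$ is invertible on $E$. Using the cofiber of $E\to E[1/e]$, we may therefore assume either that $e=2$ and $E[1/2]=0$, or that $e$ is invertible on $E$.

In the first case, (R2) shows that $U^{s+1}\omega^\infty E_j=\omega^\infty E'_j$ with $E'_j\in\Sigma^{j,j}\SH(k)^\veff$ and $E'_j[1/2]=0$. By (R7), the connectivity of this tower tends to infinity on the small site of each smooth scheme. So its limit vanishes.

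In the second case, work with $e$ inverted. Apply (R5) to $S^{m+q,q}\wedge W_+$ for $m\gg q\ge 2$; the fiber is then $(m+q-1)$-connective. Letting $m\to\infty$ shows that $F\to\Omega_{\Gm}\Sigma_{\Gm}F$ is $(q-1)$-connective when $F$ is a generator of $\SHS(k)(q)_{\ge0}$. This extends to all $F\in\SHS(k)(q)_{\ge0}$ by colimits and extensions. Iterating, $F\to\omega^\infty\sigma^\infty F$ is $(q-1)$-connective too.

Take $F=\omega^\infty E_j$ and $q=j$. By the triangle identity and (R2), the fiber of $\sigma^\infty\omega^\infty E_j\to E_j$ is $j$-connective. Hence the tower $l\omega^\infty E_j$ is an extension of the tower $A\otimes E_j$ by a tower whose connectivity tends to infinity. The transition maps of $A\otimes E_j$ are null, because $\eta=0$ in $\ul\pi_0(A)_*$. After applying $U^sr$, both towers have vanishing limit.
\end{proof}

\begin{proposition}\label{prop:stable}
For very effective $E$ we have $(\omega^\infty E)^\wedge\simeq\omega^\infty(E^\wedge_A)$. Consequently $(\Omega^\infty E)^\wedge_A\simeq\Omega^\infty(E^\wedge_A)$ for $E\in\Sigma\SH(k)^\veff$.
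\end{proposition}
\begin{proof}
Suppose that $E'$ is connective and its homotopy modules are finite extensions of $\ul\pi_0(A)_*$-modules. Then its Postnikov tower shows that $\omega^\infty E'$ is complete.

If $\Lambda=S^{-1}\Z$, then $l\omega^\infty$ inverts $E\to S^{-1}E$. If $\Lambda=\Z/n$, then $n$ acts by zero on each $U^{s+1}\omega^\infty E$, so $(\omega^\infty E)^\wedge\simeq\lim_i(\omega^\infty E/n^i)^\wedge$. Let $E'$ be $S^{-1}E$ or $E/n^i$ accordingly. In Milnor--Witt type, $\omega^\infty E'$ is complete and we are done. In Milnor type, each $\omega^\infty(E'/\eta^j)$ is complete, so Lemma \ref{lem:eta} gives $(\omega^\infty E')^\wedge\simeq\lim_j\omega^\infty(E'/\eta^j)$. The last claim follows from \eqref{eq:linear}.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $E\in\SHS(k)$ be connective and $\Lambda$-linear. If $E$ is constant, then it is complete. If $E$ is $1$-effective and condition \textup{(4)} of Theorem \ref{C} holds, then $E$ is complete.
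\end{corollary}
\begin{proof}
The constant sheaf on a $\Lambda$-module $M$ is $\omega^\infty$ of the $\ul\pi_0(A)_*$-module $\ul K^M_*\otimes M$. The first claim follows by Postnikov towers.

Assume (4). We claim that $\omega^\infty N$ is complete for every $\Lambda$-linear very effective $N$. By Proposition \ref{prop:stable}, we need only check that $N$ is $\eta$-complete when $A$ has Milnor type. If $\Lambda/2=0$, then $k$ is not formally real, so $\eta$ is killed by a power of $2$ and acts by zero on $N$. If $\Lambda[1/2]=0$, then $N$ is $2$-complete and $\vcd_2(k)<\infty$. In the remaining case $\cd_2(k)<\infty$. The last two cases follow from (R6).

Now $E$ is an extension of $s_1E$, $s_2E$ and $f_3E$, which are connective and $\Lambda$-linear. Take their Postnikov towers in $\SHS(k)(d)$ for $d=1,2,3$ respectively. These are approximating towers. By Proposition \ref{prop:hearts} and (R3), each layer is a shift of some $\omega^\infty N$ with $N$ very effective and $\Lambda$-linear. So $E$ is complete.
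\end{proof}

Taking $A=\one$ shows that $\sigma^\infty$ is conservative on connective $1$-effective spectra, in every characteristic.

\subsubsection{Birational localization}
Call a presheaf on smooth $k$-schemes \emph{birational} if it takes finite disjoint unions to products, and inverts dense open immersions and the projections $\A^1\times Q\to Q$. Such a presheaf is automatically a Nisnevich sheaf. Let $X\mapsto X^\bir$ be the localization of $\X$ onto these objects. Properties like the following are familiar; compare \cite[\S3]{ABH} and \cite{Mai}.

\begin{lemma}\label{lem:bir}
The functor $(-)^\bir$ preserves the connectivity of pointed objects, fiber sequences with connected base, and approximating towers of connected objects. For $B\in\SHS(k)_{\ge0}$ we have $(\Omega^\infty B)^\bir\simeq\Omega^\infty s_0B$.
\end{lemma}
\begin{proof}
The inverted maps are stable under products with smooth schemes, so $(-)^\bir$ preserves finite products. Birational presheaves are closed under sifted colimits, so $(-)^\bir$ preserves these as an endofunctor of $\X$. It therefore commutes with bar constructions.

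A pointed $c$-connective object is a $c$-fold bar construction. A fiber sequence with connected base has the form $F\to F_{h\Gamma}\to *_{h\Gamma}$ for a group object $\Gamma$. This proves the first two claims, and together they give the third.

Finally, $(\Omega^\infty B)^\bir$ is a commutative group with birational deloopings. It defines the initial connective birational spectrum under $B$. By purity, the birational spectra are the motivic $S^1$-spectra right orthogonal to $\SHS(k)(1)$. Since $s_0B$ is connective, it has the same universal property.
\end{proof}

\subsubsection{Convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{C}]
(4) $\Rightarrow$ (1). A nilpotent motivic space $X$ has an approximating tower with $X_0=*$ and fiber sequences $X_{i+1}\to X_i\to\Omega^\infty B_i$, where $B_i\in\SHS(k)_{\ge2}$ \cite[Proposition 2.1.24]{ABH}. By Theorem \ref{thm:fiber} and Lemma \ref{lem:bir}, all four corners of the square preserve these fiber sequences and the limit of the tower. So we may assume that $X=\Omega^\infty B$. Then $X\to X^\bir$ is induced by $B\to s_0B$, which has fiber $f_1B$. By Proposition \ref{prop:phi}(2), the square is cartesian provided that each $\Lambda^{\otimes s+1}\otimes f_1B$ is complete. This is Corollary \ref{cor:complete}.

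(1) $\Rightarrow$ (2). By Lemma \ref{lem:bir}, $X^\bir$ is nilpotent. Being constant, it has a tower as above in which the $B_i$ are constant. Theorem \ref{thm:fiber}, Proposition \ref{prop:phi}(2) and the first part of Corollary \ref{cor:complete} show that $\phi_{X^\bir}$ is an equivalence. Hence so is $\phi_X$.

Now $\tau_{\ge1}X^\wedge_\Lambda\simeq L_\Lambda X$, and for $\Lambda=S^{-1}\Z$ even $X^\wedge_\Lambda\simeq L_\Lambda X$ \cite[Lemma 6.6, Theorem 6.8]{BEM}. In the latter case $X\to L_\Lambda X\simeq X^\wedge_A$ is an $A$-equivalence to an $A$-local object. This also proves the last sentence of the theorem.

(2) $\Rightarrow$ (3). Here $X^\bir=*$, by (R2) and Lemma \ref{lem:bir}.

(3) $\Rightarrow$ (4). Suppose that $A$ has Milnor type and (a) or (b) fails. We exhibit a $\Lambda$-linear $E\in\Sigma^{4,2}\SH(k)^\veff$ such that $\ul\pi_2(E)_0(k)\to\ul\pi_2(E^\wedge_\eta)_0(k)$ is not bijective. This contradicts (3), since $X=\Omega^\infty E$ has $L_\Lambda X\simeq X$ \cite[Lemmas 6.36, 6.37]{BEM}, while $X^\wedge_A\simeq\Omega^\infty(E^\wedge_\eta)$ by Proposition \ref{prop:stable}.

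If (a) fails, take $E=\Lambda\otimes\Sigma^{4,2}\one[1/2]^-$, where $\one[1/2]^-$ is the $\eta$-periodic summand of $\one[1/2]$. Then $E^\wedge_\eta=0$. But $\ul\pi_2(E)_0(k)=\Lambda\otimes W(k)[1/2]$ is nonzero, because a signature maps the Witt ring $W(k)$ onto $\Z$.

If (b) fails, choose for each $j\ge2$ a finite extension $k_j$ of $k(\sqrt{-1})$ with $H^j(k_j,\Z/2)\ne0$. By the Milnor conjecture \cite{OVV}, there is an element $x_j\in I^j(k_j)\setminus I^{j+1}(k_j)$, where $I$ is the fundamental ideal. Take
\[ E=\F_2\otimes\Sigma^{4,2}\bigoplus_j\Sigma^\infty_+\operatorname{Spec}k_j. \]
Since $-1$ is a square in $k_j$, we have $K^{MW}_m(k_j)/2\cong I^m(k_j)$, with $\eta$ acting by inclusion. Hence
\[ \ul\pi_2(E)_0(k)=\bigoplus_jI^2(k_j),\qquad\ul\pi_2(E/\eta^m)_0(k)=\bigoplus_jI^2(k_j)/I^{m+2}(k_j). \]
The group $\ul\pi_2(E^\wedge_\eta)_0(k)$ surjects onto the limit over $m$ of the right hand groups. That limit contains the infinite sum $\sum_jx_j$, which does not come from the left hand group.
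\end{proof}

\begin{corollary}\label{cor:torus}
Let $\cd_2(k)<\infty$ and $\ul\pi_0(A)_*=\ul K^M_*$. Let $X'\to X\to\mathrm B\Gm^t$ be a fiber sequence of motivic spaces, with $X'$ nilpotent and $(X')^\bir$ constant. Then $X\simeq X^\wedge_A$. This applies to $\mathbb P^m$ and $\mathrm{BGL}_m$ for all $m\ge1$.
\end{corollary}
\begin{proof}
The multiplication on the augmentation ideal of $L_+\Gm$ is given by $\eta$, so it is null. Hence the augmentation ideal of $\pi_0L_+\Gm^t$ is nilpotent, and Theorem \ref{thm:fiber} applies. The completion maps of the fiber and the base are equivalences by Theorem \ref{C}, and the base is connected. For the examples take $X'=\A^{m+1}\setminus0$ and $X'=\mathrm{BSL}_m$. These are nilpotent, and have contractible birational localization.
\end{proof}

\subsubsection{Counterexamples}
Our first example modifies Levine's construction of a sheaf without transfers \cite[\S2]{Lev10}. It also shows that $\sigma^\infty$ is not conservative on connective spectra, a question raised in the introduction of \cite{BY}.

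\begin{proposition}\label{prop:acyclic}
Over $k=\mathbb C$ there is a nonzero strictly $\A^1$-invariant sheaf $M$, with free abelian stalks, such that $\sigma^\infty M=0$. For $X=K(M,2)$ we have $X^\wedge_A\simeq*$ for all $A$, but $L_\Lambda X\not\simeq*$.
\end{proposition}
\begin{proof}
Let $C$ be an elliptic curve, with isogenies $C_2\to C$ and $C_3\to C$ of degrees $2$ and $3$. Let $C^\circ\subset C$ be the image of $C_2\sqcup C_3$ as a Nisnevich sheaf. Rational maps from smooth schemes to $C$ extend, and a generic lift along a finite \'etale cover extends. So $C$ and $C^\circ$ are birational. Hence $M=\Z[C]/\Z[C^\circ]$ is birational, and so strictly $\A^1$-invariant. It is nonzero because $\mathrm{id}_C$ lifts to neither cover.

Let $J\in\SH(C)$ be the cofiber of $\Sigma^\infty_+C^\circ\to\one$. Then $J\otimes\Sigma^\infty_+C_i=0$, so the Euler characteristics $\chi(C_i)\in\mathrm{End}(\one)$ act by zero on $J$. At each point of $C$, the difference $\chi(C_3)-\chi(C_2)$ has rank $1$ in the Grothendieck--Witt ring of the residue field. It is a unit there, since the fundamental ideal of a field containing $\mathbb C$ is a nil ideal. The pullbacks to points are jointly conservative, so $J=0$. Thus $\sigma^\infty M=\Z\otimes\Sigma^\infty(C/C^\circ)=0$, and $X^\wedge_A\simeq*$ by \eqref{eq:linear}. On the other hand $L_\Lambda X\not\simeq*$, since $\Lambda\otimes M\neq0$.
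\end{proof}

\begin{proposition}\label{prop:disconnected}
Let $C$ be a complex elliptic curve without complex multiplication, and let $k$ be the function field of a product of countably many copies of $C$. For $A=H\F_p$ and $X=\mathrm B\Gm\simeq\mathbb P^\infty$, the localization $\hat L_AX$ is not connected. In particular it differs from $L_pX$.
\end{proposition}
\begin{proof}
Let $E\in\SHS(k)$ be the suspension of the sheaf of abelian groups $\Gm$, so that $X=\Omega^\infty E$. The space $Z=\Omega^\infty(E^\wedge_p)$ is $A$-local. Its connected cover $Z_0$ is $L_pX$ \cite[Lemma 6.37]{BEM}. The sheaf $N=\ul\pi_0Z$ is uniquely $p$-divisible, because $E$ is $1$-connective, and $N(k)=0$.

We have $C(k)=C(\mathbb C)\oplus\bigoplus_i\Z P_i$, where the $P_i$ are the projections. Let $\lambda_i\colon\Pic(C_k)\to\Z$ be the corresponding coordinates. The series $\sum_ip^i([P_i]-[0])$ defines a class in $\pi_0E^\wedge_p(C_k)$, with image $x\in N(C_k)$. For a dense open $Q\subset C_k$, the kernel of $\Pic(C_k)\to\Pic(Q)$ is finitely generated. So for large $i$ the map $\lambda_i$ induces $\pi_0E^\wedge_p(Q)\to\Z_p$, and this sends our class to $p^i$. Therefore $x\ne0$.

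Since $[p]^*x=px$, the classes $p^{-j}x$ define a nonconstant pointed map
\[ V:=\operatorname{colim}\bigl(C_k\xrightarrow{[p]}C_k\xrightarrow{[p]}\cdots\bigr)\to N. \]
The map $[p]$ acts by $p$ and $p^2$ on the two summands of the reduced motive of $C_k$, so $LV=0$.

Put $Y=V\times_NZ$. The group $Z_0$ acts on $Y$ with quotient $V$. The cofiber $J$ of $L_+Z_0\to L_+Y$ is thus a connective $L_+Z_0$-module with $\one\otimes_{L_+Z_0}J=LV=0$. As $Z_0$ is connected, a lowest nonzero homotopy object of $J$ would survive in this tensor product. So $J=0$, and $X\to Z_0\to Y$ is an $A$-equivalence.

It follows that $Y\to Z$ factors through $\hat L_AX$. The composite $Y\to Z\to N$ is nonconstant, because $Y\to V$ is an epimorphism. Hence $\hat L_AX$ is not connected.
\end{proof}

\end{document}
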